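# Lossy Compression via Sparse Regression Codes: A Short Proof of Concentration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the concentration theorem of Reeves and Venkataramanan for greedy encoding of additive orthogonal regression codes. It covers both encoding rules, all sources and all power allocations, with the original constant. The proof conditions on the first section of the code and applies induction to the remaining sections. It needs no adaptive rotations, no auxiliary design matrices, and no Lipschitz estimate for the whole recursion in its Gaussian inputs. The same one-stage analysis recovers the near-optimality bounds for correlation-based encoding and gives an analogue for distance-based encoding.

## I. Introduction

This paper concerns the finite-length distortion of sparse regression codes (SPARCs) with greedy encoding. Joseph and Barron [1] developed these codes for the Gaussian channel, and their use in lossy compression began with [2]. Venkataramanan, Sarkar and Tatikonda [3] proved that a greedy encoder attains the Gaussian distortion-rate function.

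Reeves and Venkataramanan [4] recently extended the analysis to additive orthogonal regression codes, which include signed and $K$-sparse SPARCs. Their main theorem says that the residual norm is sub-Gaussian around a Lipschitz function of the source norm, with variance proxy equal to the total power. Their proof, the only one we know of, represents the entire sequence of residual norms in terms of independent Gaussian inputs and then bounds a global Lipschitz constant.

We show that one stage with a deterministic source is all that has to be analyzed. Once the first stage is complete, the remaining stages form a shorter code of the same kind, whose source is the first residual. Hence the theorem can serve as its own induction hypothesis.

The ingredients have clear antecedents. Treating the residual as a new source is the successive refinement interpretation of [3]. The one-stage formulas come from [4]. The way we iterate an exponential moment bound is that of Djellout, Guillin and Wu [5, Proposition 2.10] for contracting Markov chains. Everything needed is proved below, including Gaussian concentration.

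Section II defines the codes and encoders, Section III states the results, and Section IV discusses them. The appendices contain the proofs.

## II. Additive Orthogonal Regression Codes

Let $\mathcal U_1,\dots,\mathcal U_L\subset\mathbb R^N$ be finite, nonempty, mutually orthogonal sets of unit vectors. A *power allocation* is a choice of $c_1,\dots,c_L\ge0$. Put
$$
\mathcal B_l=c_l\,\mathcal U_l,\qquad V_l=\sum_{k=1}^l c_k^2 .
$$
Given a design matrix $A\in\mathbb R^{n\times N}$, the codewords are the vectors $A(b_1+\dots+b_L)$ with $b_l\in\mathcal B_l$. We call the family $(Ab)_{b\in\mathcal B_l}$ the $l$th *section*. In a standard SPARC, the $\mathcal U_l$ are disjoint sets of $M$ coordinate vectors.

### A. Greedy Encoding Rules

For a source $x\in\mathbb R^n$, set $r_0=x$ and $r_l=r_{l-1}-Ab_l$, where
$$
b_l=\arg\min_{b\in\mathcal B_l}\|r_{l-1}-Ab\|\qquad\text{(distance-based)}
$$
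or
$$
b_l=\arg\max_{b\in\mathcal B_l}\langle r_{l-1},Ab\rangle\qquad\text{(correlation-based)}.
$$
Ties are resolved by a fixed ordering of $\mathcal B_l$. If $r_{l-1}=0$, the correlation-based rule uses the first coordinate vector $e_1$ as its direction.

## III. Main Results

**Assumption 1.** The entries of $A$ are independent $\mathcal N(0,1)$ variables. The source is independent of $A$ and otherwise arbitrary.

Since $\operatorname{Cov}(Ab,Ab')=\langle b,b'\rangle I_n$, the sections are independent.

### A. Concentration

**Theorem 1 (Concentration [4, Theorem 1]).** *For either encoding rule and each $l\in\{1,\dots,L\}$, there is a $1$-Lipschitz function $\mu_l:\mathbb R_+\to\mathbb R_+$ with the following properties.*

1. *For every $x\in\mathbb R^n$, $\ \mathbb E[\|r_l\|\mid x]=\mu_l(\|x\|)$.*
2. *For every $\lambda\in\mathbb R$,*
$$
\mathbb E\,e^{\lambda(\|r_l\|-\mu_l(\|x\|))}\le e^{\lambda^2V_l/2}.
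$$
*Consequently, for $t\ge0$ and $V_l>0$,*
$$
\mathbb P\Big(\big|\|r_l\|-\mu_l(\|x\|)\big|\ge t\Big)\le2e^{-t^2/(2V_l)}.
$$

**Remark 1.** The proof in [4] has four steps:

- (i) Choose a residual-dependent rotation at each stage, complete each rotated section with an auxiliary Gaussian matrix, and prove that the resulting matrices are i.i.d.
- (ii) Derive a scalar recursion for the residual norm.
- (iii) Unroll the recursion and bound its Lipschitz constant in all the noise variables, by replacing one block at a time and applying Cauchy–Schwarz.
- (iv) Apply Gaussian concentration.

We use (iv), and we use (ii) for a single stage with a fixed source. One conditioning replaces the two lemmas that carry out (i) and (iii). This works because the Lipschitz property of the mean for the shorter code is exactly what is needed to apply Gaussian concentration to the first section.

**Remark 2.** The convention at zero matters only for $x=0$, since otherwise all residuals are almost surely nonzero. Some such convention is needed in the correlation-based statement. For example, take $n=L=1$ and $\mathcal B_1=\{\pm e_1,\pm e_2\}$. A choice of $b_1$ that ignores $A$ gives mean $\mathbb E|A_{11}|$ at $x=0$, whereas the limit as $x\to0$ is $\mathbb E\max(|A_{11}|,|A_{12}|)$.

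For a source level $\sigma>0$, the distortion associated with the centering in Theorem 1 is
$$
D_l=\frac1n\,\mu_l^2(\sqrt n\,\sigma).
$$

### B. Correlation-based encoding

**Definition 1.** With $a\sim\mathcal N(0,I_N)$, let $\omega_l=\mathbb E\max_{b\in\mathcal U_l}\langle a,b\rangle\ge0$. For $n>2$, define
$$
\Delta_l^{\rm corr}=\sigma^2\prod_{k=1}^l\frac{n}{n+\omega_k^2},
\qquad
\epsilon_l=1-\prod_{k=1}^l\frac{(n-2)(n+\omega_k^2)}{n(n-2+\omega_k^2)} .
$$

**Theorem 2 ([4, Theorem 3]).** *Let $n>2$ and use correlation-based encoding. Every power allocation satisfies*
$$
D_l\ge\Delta_l^{\rm corr}(1-\epsilon_l).
$$
*The allocation $c_k^2=\omega_k^2\Delta_k^{\rm corr}/(n+\omega_k^2)$ satisfies*
$$
D_l\le\Delta_l^{\rm corr}+2(\sigma^2-\Delta_l^{\rm corr})\,\epsilon_{l-1}.
$$
*Moreover, $\epsilon_l\le\frac2n\sum_{k=1}^l\omega_k^2/(n-2+\omega_k^2)$.*

We obtain the lower bound from a Cauchy–Schwarz inequality in which the power drops out, so no optimization is needed. The passage from the lower bound to the upper bound follows [4].

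### C. Distance-based encoding

**Definition 2.** For $\tau\ge0$, let
$$
\gamma_l(\tau)=\mathbb E\min_{b\in\mathcal U_l}\|e_1-\tau Ab\| .
$$
This function is continuous and tends to infinity, so it has a minimizer $\tau_l$. Put $\bar\gamma_l=\gamma_l(\tau_l)\le\gamma_l(0)=1$ and
$$
\Delta_l^{\rm dist}=\sigma^2\prod_{k=1}^l\bar\gamma_k^2 .
$$

This prediction and the allocation below were proposed in [4], where a counterpart of Theorem 2 was left open. The one-stage analysis supplies one.

**Theorem 3.** *Under distance-based encoding, every power allocation satisfies $D_l\ge\Delta_l^{\rm dist}$. The allocation $c_k=\tau_k\sqrt{n\Delta_{k-1}^{\rm dist}}$ satisfies*
$$
D_l\le\Delta_l^{\rm dist}+\frac{2V_l}{n}.
$$

## IV. Discussion

The proof of Theorem 1 uses two properties of the code. The sections are independent, and the output norm of one stage has the law of a Lipschitz function of the input norm and a Gaussian matrix. The two encoders differ only in the formula for that function. The approximate recursions for $D_l$ in [4, Theorems 2 and 4] depend only on Theorem 1 and this one-stage law, so their derivations carry over unchanged.

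The gap in Theorem 3 is $O(1/n)$ whenever the total power stays bounded. We have not bounded the total power of that allocation for general sets $\mathcal U_l$.

## References

[1] A. Joseph and A. R. Barron, "Least squares superposition codes of moderate dictionary size are reliable at rates up to capacity," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

[2] I. Kontoyiannis, K. Rahnama Rad, and S. Gitzenis, "Sparse superposition codes for Gaussian vector quantization," in *Proc. IEEE Inf. Theory Workshop*, 2010.

[3] R. Venkataramanan, T. Sarkar, and S. Tatikonda, "Lossy compression via sparse linear regression: Computationally efficient encoding and decoding," *IEEE Trans. Inf. Theory*, vol. 60, 2014. arXiv:1212.1707.

[4] G. Reeves and R. Venkataramanan, "Lossy compression via sparse regression codes: Generalized construction and finite-length bounds," arXiv:2608.14494, 2026.

[5] H. Djellout, A. Guillin, and L. Wu, "Transportation cost-information inequalities and applications to random dynamical systems and diffusions," *Ann. Probab.*, vol. 32, 2004. arXiv:math/0410172.

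[6] S. Boucheron, G. Lugosi, and P. Massart, *Concentration Inequalities*. Oxford University Press, 2013.

[7] S. G. Bobkov, F. Götze, and C. Houdré, "On Gaussian and Bernoulli covariance representations," *Bernoulli*, vol. 7, 2001.

## Appendix A. Gaussian concentration

The next inequality is classical [6, Theorem 5.5], and [4] quotes it without proof. For completeness we include the standard covariance argument; see [7].

**Lemma 1.** *If $G\sim\mathcal N(0,I_d)$ and $F:\mathbb R^d\to\mathbb R$ is $c$-Lipschitz, then*
$$
\mathbb E\,e^{\lambda F(G)}\le e^{\lambda\mathbb EF(G)+\lambda^2c^2/2}\quad\text{for all }\lambda\in\mathbb R,
$$
*and $\operatorname{Var}F(G)\le c^2$.*

*Proof.* Mollification approximates $F$ uniformly without increasing its Lipschitz constant. We may therefore assume that $F$ is smooth, and also that $\mathbb EF(G)=0$.

Let $G'$ be an independent copy of $G$, and put
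$$
G_\theta=G\cos\theta+G'\sin\theta,\qquad H_\theta=G\sin\theta-G'\cos\theta .
$$
These are independent standard Gaussian vectors, and
$$
G=G_\theta\cos\theta+H_\theta\sin\theta,\qquad
F(G)-F(G')=\int_0^{\pi/2}\langle\nabla F(G_\theta),H_\theta\rangle\,d\theta .
$$
Multiply the last identity by $e^{\lambda F(G)}$, take expectations, and integrate by parts in $H_\theta$. For $\phi(\lambda)=\mathbb Ee^{\lambda F(G)}$, this gives
$$
\phi'(\lambda)=\lambda\int_0^{\pi/2}\sin\theta\;\mathbb E\big[\langle\nabla F(G_\theta),\nabla F(G)\rangle e^{\lambda F(G)}\big]\,d\theta .
$$
Hence $|(\log\phi)'(\lambda)|\le c^2|\lambda|$, and integration proves the first claim. Expansion at $\lambda=0$ gives the variance bound. ∎

## Appendix B. Proofs of main results

### A. Proof of Theorem 1

**Lemma 2 (One stage).** *Let $\mathcal B$ be a finite nonempty set of vectors of norm $c$. For either rule, there is a function $f(u,A)\ge0$ that is $1$-Lipschitz in $u$ and $c$-Lipschitz in $A$ (Frobenius norm) with the following property. For each fixed source $x$, the selected vector $b^*\in\mathcal B$ satisfies*
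$$
\|x-Ab^*\|\overset d=f(\|x\|,A).
$$

*Proof.* Since $x$ is fixed and the law of $A$ is orthogonally invariant, we may take $x=ue_1$ with $u\ge0$. For the distance-based rule, set
$$
f(u,A)=\min_{b\in\mathcal B}\|ue_1-Ab\|. \tag{1}
$$

For the correlation-based rule, $b^*$ depends only on the first row $a$ of $A$. Let $\tilde A$ consist of the other rows, and fix any $b_0\in\mathcal B$. Given $a$, both $\tilde Ab^*$ and $\tilde Ab_0$ have law $\mathcal N(0,c^2I_{n-1})$. We may therefore set
$$
f(u,A)=\Big\|ue_1-\Big(\max_{b\in\mathcal B}\langle a,b\rangle,\ \tilde Ab_0\Big)\Big\|. \tag{2}
$$

In both formulas, the $i$th coordinate of a vector subtracted from $ue_1$ is a $c$-Lipschitz function of the $i$th row alone. Each such vector is thus $c$-Lipschitz in $A$. Taking norms and minima preserves the Lipschitz bounds. ∎

To prove the theorem, we show by induction on $l$ that every code with $l$ stages has a $1$-Lipschitz function $\mu:\mathbb R_+\to\mathbb R_+$ such that
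$$
\mathbb E\|r_l\|=\mu(\|x\|),\qquad
\mathbb E\,e^{\lambda\|r_l\|}\le e^{\lambda\mu(\|x\|)+\lambda^2V_l/2} \tag{3}
$$
for all fixed $x\in\mathbb R^n$ and all $\lambda\in\mathbb R$. For $l=0$, take $\mu(u)=u$.

For $l\ge1$, stages $2,\dots,l$ form a code with $l-1$ stages, whose sections are independent of its source $r_1$. Let $\nu$ be the function that the induction hypothesis provides for this code. Let $f$ be the function from Lemma 2 for $\mathcal B_1$, and define
$$
\mu(u)=\mathbb E\,\nu(f(u,A)).
$$
The integrand is $1$-Lipschitz in $u$ and $c_1$-Lipschitz in $A$. In particular, $\mu$ is $1$-Lipschitz. Conditioning on $r_1$ gives $\mathbb E\|r_l\|=\mathbb E\,\nu(\|r_1\|)=\mu(\|x\|)$ and
$$
\begin{aligned}
\mathbb E\,e^{\lambda\|r_l\|}
&\le e^{\lambda^2(V_l-c_1^2)/2}\;\mathbb E\,e^{\lambda\nu(f(\|x\|,A))}
&&\text{(induction and Lemma 2)}\\
&\le e^{\lambda\mu(\|x\|)+\lambda^2V_l/2}
&&\text{(Lemma 1)}.
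\end{aligned}
$$
This proves (3). For a random source, condition on $x$. The tail bound follows from Markov's inequality with $\lambda=\pm t/V_l$. ∎

### B. Proof of Theorem 2

In this proof and the next, fix $x$ with $\|x\|=\sqrt n\,\sigma$ and write $R_l=\|r_l\|$. Thus
$$
nD_l=(\mathbb ER_l)^2\le\mathbb ER_l^2 .
$$
Write $f_l(u)$ for the random variable $f(u,A)$ of Lemma 2 with $\mathcal B=\mathcal B_l$. The $l$th section is independent of $r_{l-1}$. So the conditional law of $R_l$ given $R_{l-1}=u$ is the law of $f_l(u)$.

For correlation-based encoding, abbreviate $\Delta_l=\Delta_l^{\rm corr}$. By (2),
$$
f_l(u)^2=(u-c_lW)^2+c_l^2\|z\|^2, \tag{4}
$$
where $W=\max_{b\in\mathcal U_l}\langle a,b\rangle$ has mean $\omega_l$ and $z\sim\mathcal N(0,I_{n-1})$. By Lemma 1, both $W$ and $\|z\|$ have variance at most $1$. In particular, $\mathbb E\|z\|\ge s:=\sqrt{n-2}$.

*Lower bound.* Cauchy–Schwarz in $\mathbb R^2$ gives
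$$
\sqrt{s^2+\omega_l^2}\;\mathbb Ef_l(u)\ge\mathbb E\big[s(u-c_lW)+\omega_lc_l\|z\|\big]\ge su .
$$
Averaging over $u=R_{l-1}$ and iterating, we obtain
$$
D_l\ge\sigma^2\prod_{k=1}^l\frac{n-2}{n-2+\omega_k^2}=\Delta_l(1-\epsilon_l).
$$

*Bound on $\epsilon_l$.* The $k$th factor in the definition of $\epsilon_l$ equals
$$
1-\frac{2\omega_k^2}{n(n-2+\omega_k^2)}\in(0,1].
$$
Hence $\epsilon_l$ lies in $[0,1)$, is nondecreasing in $l$, and satisfies the stated bound.

*Upper bound.* The specified allocation satisfies
$$
c_l^2(n+\omega_l^2)=c_l\omega_l\sqrt{n\Delta_{l-1}}=n(\Delta_{l-1}-\Delta_l),
$$
since each expression equals $\omega_l^2\Delta_l$. The lower bound implies $\mathbb ER_{l-1}\ge\sqrt{n\Delta_{l-1}}\,(1-\epsilon_{l-1})$. By (4),
$$
\begin{aligned}
\mathbb ER_l^2-\mathbb ER_{l-1}^2
&\le c_l^2(n+\omega_l^2)-2c_l\omega_l\,\mathbb ER_{l-1}\\
&\le n(\Delta_{l-1}-\Delta_l)(2\epsilon_{l-1}-1).
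\end{aligned}
$$
Summing over the stages and using the monotonicity of $\epsilon_k$ gives
$$
\frac1n\,\mathbb ER_l^2\le\Delta_l+2(\sigma^2-\Delta_l)\,\epsilon_{l-1}. \qquad ∎
$$

### C. Proof of Theorem 3

Define $f_l(u)$ by (1) for all real $u$, and put $g_l(u)=\mathbb Ef_l(u)$. This function is $1$-Lipschitz. For $u\ne0$, scaling and the symmetry $A\overset d=-A$ give $g_l(u)=|u|\gamma_l(c_l/|u|)$. Hence
$$
g_l(u)\ge\bar\gamma_l|u|\qquad\text{for all }u\in\mathbb R. \tag{5}
$$
It follows that $\mathbb ER_l\ge\bar\gamma_l\,\mathbb ER_{l-1}$, which proves the lower bound.

Now use the specified allocation and set $d_l=\sqrt{n\Delta_l^{\rm dist}}$. Then $R_0=d_0$ and $g_l(d_{l-1})=d_l$. By Lemma 1,
$$
\mathbb E(f_l(u)-d_l)^2=(g_l(u)-g_l(d_{l-1}))^2+\operatorname{Var}f_l(u)\le(u-d_{l-1})^2+c_l^2 .
$$
Iterating gives
$$
\mathbb E(R_l-d_l)^2\le V_l. \tag{6}
$$

Write $d=d_{l-1}$ and $\alpha=\bar\gamma_l^2\le1$. Use the minimizer for $f_l(d)$ as a candidate in both $f_l(d+t)$ and $f_l(d-t)$. The parallelogram law gives
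$$
f_l(d+t)^2+f_l(d-t)^2\le2f_l(d)^2+2t^2\qquad\text{for all }t\in\mathbb R.
$$
We have $\mathbb Ef_l(d)^2\le\alpha d^2+c_l^2$ by Lemma 1, and $\mathbb Ef_l(d-t)^2\ge\alpha(d-t)^2$ by (5). Therefore
$$
\mathbb Ef_l(d+t)^2\le\alpha(d+t)^2+2(1-\alpha)t^2+2c_l^2 .
$$
Average over $t=R_{l-1}-d$, and use (6) and $d_l^2=\alpha d_{l-1}^2$:
$$
\mathbb ER_l^2-d_l^2\le\alpha\big(\mathbb ER_{l-1}^2-d_{l-1}^2\big)+2(1-\alpha)V_{l-1}+2c_l^2 .
$$
Induction yields $\mathbb ER_l^2-d_l^2\le2V_l$. Dividing by $n$ proves the upper bound. ∎
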